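\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title[Local halting for sandpiles]{Local halting for abelian sandpiles is $\Pi^0_2$-complete in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}
\begin{abstract}
Cairns proved that it is undecidable whether a periodic sandpile on $\Z^3$, with finitely many chips added, topples infinitely often at the origin, and asked whether this problem reduces to the halting problem for Turing machines. We show that it does not: it is $\Pi^0_2$-complete. For every computably enumerable set $W$ we build a stable periodic sandpile in which one added chip makes the origin topple exactly $1+|W|$ times. The result holds in every dimension $d\ge3$ and on every slab of thickness at least three. By a theorem of Lupercio it fails in the plane, where decidability remains open.
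\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\sl configuration} on a graph $G=(V,E)$ is a function $s:V\to\Z_{\ge0}$, which we think of as a number of chips on each vertex. A vertex $v$ holding at least $\deg(v)$ chips may {\sl topple}, passing one chip to each neighbour. The configuration is {\sl stable} if no vertex can topple. The {\sl odometer} $u(v)\in\Z_{\ge0}\cup\{\infty\}$ is the supremum, over all finite legal sequences of topplings, of the number of times that $v$ topples. By the abelian property, every run that does not neglect an unstable vertex forever topples $v$ exactly $u(v)$ times.

Throughout the paper, $G$ is either the lattice $\Z^d$ with $d\ge3$ or the slab $\Z^2\times\{0,\dots,n-1\}$ with $n\ge3$. A configuration is {\sl periodic} if it is invariant under a finite-index group of translations of $G$, and {\sl periodic+finite} if it is a periodic configuration with finitely many chips added.

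\subsection{How undecidable are the halting problems?}

Cairns \cite{cairns} showed that three questions about periodic+finite configurations are undecidable on these graphs.

\smallskip
{\it Vertex prediction.} Is $u(0)>0$?

\smallskip
{\it Global halting.} Is $\sum_v u(v)=\infty$?

\smallskip
{\it Local halting.} Is $u(0)=\infty$?

\smallskip
The first two can be answered with an oracle for the halting problem, so her reductions determine their difficulty exactly. For the third there is a gap. Her reduction shows that it is $\Sigma^0_1$-hard, while the evident upper bound is $\Pi^0_2$. She asks whether local halting reduces to the halting problem, and raises $\Pi^0_2$-completeness as a possibility that she considers unlikely \cite[Section~7]{cairns}.

\subsection{A sandpile can count any computably enumerable set}

We close the gap at the top. Let $W_e$ be the $e$th computably enumerable set.

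\begin{theorem}\label{count}
Let $G$ be $\Z^d$ with $d\ge3$, or $\Z^2\times\{0,\dots,n-1\}$ with $n\ge3$.
\begin{itemize}
\item[i)] From $e$ one can compute a stable periodic configuration on $G$ such that, when one chip is added at the origin, the origin topples exactly $1+|W_e|$ times.
\item[ii)] There is a single stable periodic configuration on $G$ such that from $e$ one can compute a finite addition of chips with the same effect.
\end{itemize}
\end{theorem}

\begin{theorem}\label{complete}
On each of these graphs, local halting is $\Pi^0_2$-complete under many-one reductions. This remains true if the periodic part is stable and only one chip is added, and it remains true for one fixed periodic part.
\end{theorem}

So neither answer to local halting can always be certified by a finite computation. Cairns conjectures that halting is decidable in the plane, and makes the weaker conjecture that the problems on $\Z^3$ cannot be reduced to those on $\Z^2$ \cite[Section~2.5]{cairns}. We do not settle the first conjecture. The second follows from Theorem~\ref{complete} and a result of Lupercio \cite{lupercio}.

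\begin{corollary}\label{weaker}
Local halting on $\Z^3$ cannot be solved with oracles for all three problems on $\Z^2$.
\end{corollary}

\subsection{The least action principle}

Write $\Delta g(v)=\sum_{w\sim v}(g(w)-g(v))$. We need only the following standard facts about the odometer; see \cite[Appendix~A]{cairns} and \cite{flp}.

\begin{lemma}\label{least}
Let $u$ be the odometer of a configuration $s$ on $G$.
\begin{itemize}
\item[i)] If $g:V\to\Z_{\ge0}$ satisfies $s+\Delta g\le\deg-1$, then $u\le g$.
\item[ii)] If $u$ is finite at one vertex, it is finite everywhere, and $s+\Delta u\le\deg-1$.
\end{itemize}
\end{lemma}

\subsection{Outline of the proofs}

In Cairns's reduction, one finite event sets off a `bomb' that topples everything infinitely often. We need a machine that emits a sequence of signals, each of which pays for exactly one more toppling at the origin.

We cut $G$ into columns indexed by $i\in\Z$, and show by induction that the odometer lies above a {\sl staircase}
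\begin{equation}\label{stair}
\sigma_k=\begin{cases}k&\text{on the columns } i\le0,\\ k-i&\text{on the columns } 0\le i\le k,\\ 0&\text{on the columns } i\ge k.\end{cases}
\end{equation}
A circuit on the flat top of the staircase simulates the machine, one level above its surroundings. The signals travel down the steps, and each step swallows the earliest signal that reaches it. If there are more than $k$ signals, one of them arrives at the foot and sets off an alarm. The staircase then grows to $\sigma_{k+1}$, and the whole computation runs again one level higher. If there are exactly $k$ signals, the sandpile comes to rest.

Section~\ref{rules} describes the logic, and section~\ref{build} builds it into a sandpile. Section~\ref{alarm} shows what an alarm does, and section~\ref{onstairs} shows how the circuit behaves on a staircase. The theorems are proved in section~\ref{finish}.

\subsection{History of the problem}

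Moore and Nilsson \cite{mn} introduced the sandpile wires, diodes and threshold gates that we use, and proved that prediction on finite three-dimensional boxes is {\bf P}-complete. Cairns \cite{cairns} arranged these parts periodically to simulate a Turing machine, with one space direction serving as time. We follow her in this, and the sweep in Lemma~\ref{flood} is a variant of the proof of her bomb lemma. Backgrounds on which finitely many chips cause infinitely many topplings everywhere were studied earlier by Fey, Levine and Peres \cite{flp}. The new ingredients here are the staircase and the `dent' that lets a wire descend it.

In the plane, Gajardo and Goles \cite{gg} showed that wires cannot cross. Lupercio \cite[Theorem~1.1 and Corollary~1.2]{lupercio} recently proved that, for periodic+finite configurations on $\Z^2$, vertex prediction is decidable and the set of inputs with finite odometer is computably enumerable. He leaves the decidability of local and global halting open. In higher dimensions we know of no earlier lower bound for local halting beyond that of \cite{cairns}.

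\section{Monotone rules can count signals}\label{rules}

\subsection{Automata on a half-line}

Our machines are cellular automata on the squares $i\le0$. The finite set of states is divided into {\sl edge states}, used on square $0$, and {\sl inner states}, used elsewhere. Some edge states are called {\sl signal states}. A transition function $\phi$ assigns an inner state $\phi(a,b,a')$ to each triple of states with $b$ inner, and an edge state $\phi(a,b)$ to each pair with $b$ an edge state. There is an inner state $\beta$, the blank, and a state $*\ne\beta$ that is not a value of $\phi$.

An {\sl input} is a word $w_0\cdots w_m$, with $m\ge0$, in which $w_0$ is an edge state, the other letters are inner states, and $*$ occurs as the last letter and nowhere else. At time $0$, square $-r$ is in state $w_r$ for $r\le m$, and is blank for $r>m$. The state $q(i,j)$ of square $i$ at time $j$ then evolves by
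\[q(i,j+1)=\phi\big(q(i-1,j),\,q(i,j),\,q(i+1,j)\big),\]
with the last argument omitted when $i=0$. Call $j\ge0$ a {\sl signal time} if $q(0,j)$ is a signal state, and let $\rho\le\infty$ be the number of signal times.

\subsection{The rules}

Give each {\sl cell} $(i,j)\in\Z^2$ the Boolean variables $B$, $R$, $S$, $T$, and one variable $P_q$ for each state $q$. Fix $k\ge0$. Set $D_i=1$ for $0\le i<k$ and $D_i=0$ otherwise. When $D_i=1$ we say there is a {\sl step} between columns $i$ and $i+1$. The rules are as follows, for all $(i,j)\in\Z^2$.
\begin{enumerate}
\item[(R1)] $P_*(i+1,j)\Rightarrow B(i,j)$; \ $B(i+1,j)\Rightarrow B(i,j)$; \ $B(i,j)\Rightarrow P_\beta(i,j)$.
\item[(R2)] $P_a(i-1,j)\wedge P_b(i,j)\wedge P_{a'}(i+1,j)\Rightarrow P_{\phi(a,b,a')}(i,j+1)$ for inner $b$;\\
$P_a(i-1,j)\wedge P_b(i,j)\Rightarrow P_{\phi(a,b)}(i,j+1)$ for edge states $b$.
\item[(R3)] $P_q(i,j)\Rightarrow S(i,j)$ for signal states $q$.
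\item[(R4)] $R(i,j)\Rightarrow T(i,j+1)$; \ $T(i,j)\Rightarrow T(i,j+1)$; \ $R(i,j)\wedge T(i,j)\Rightarrow S(i,j)$.
\item[(R5)] $S(i-1,j)\Rightarrow R(i,j)$, provided that $D_{i-1}=1$.
\end{enumerate}
Thus $R$ is a signal received from the previous column, $T$ remembers that one has been received before, and $S$ is a signal to be passed on. The {\sl seeds} are the variables $P_{w_r}(-r,0)$ for $0\le r\le m$. Let $\A_k$ consist of:
\begin{itemize}
\item $P_{q(i,j)}(i,j)$ for $i\le0\le j$, and $B(i,0)$ for $i<-m$;
\item $S(i,j)$ if $0\le i\le k$ and $j$ is a signal time preceded by at least $i$ others;
\item $R(i,j)$ if $1\le i\le k$ and $S(i-1,j)\in\A_k$;
\item $T(i,j)$ if $R(i,j')\in\A_k$ for some $j'<j$.
\end{itemize}
In particular,
\begin{equation}\label{whereS}
\A_k\text{ contains a variable $S(i,j)$ in column $i$}\iff 0\le i\le k\text{ and }i<\rho.
\end{equation}

\begin{lemma}\label{logic}
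\begin{itemize}
\item[i)] Every member of $\A_k$ can be derived from the seeds, using {\rm(R1)} and {\rm(R2)} only with variables in columns $i\le0$.
\item[ii)] Both $\A_k$ and the empty set are closed under the rules, even if the premise $P_a(i-1,j)$ is deleted from {\rm(R2)} whenever $i\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The rules (R1) fill in the blanks at time $0$. They produce nothing else from $\A_k$, because $*$ occurs only at $(-m,0)$. Induction on $j$ using (R2) then derives $P_{q(i,j)}(i,j)$.

Every rule in (R2) has a premise $P_b(i,j)$. If that premise is in $\A_k$, then $i\le0\le j$, and $i=0$ exactly when $b$ is an edge state. The other premises can then be in $\A_k$ only if they name the true states of the neighbours, in which case the conclusion is in $\A_k$. For $i\ge1$ the premise $P_b(i,j)$ is never in $\A_k$, so the deletion is harmless.

Finally, (R3) gives $S(0,j)$ exactly at the signal times. For $1\le i\le k$, the rules (R5) and (R4) give $S(i,j)$ at all the times at which $S(i-1,j)$ holds except the earliest. This is the description of $\A_k$.
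\end{proof}

\subsection{Rules inside cells, links between cells}\label{links}

We rewrite the system so that each rule involves one cell only. A {\sl link} is a pair of new variables in adjacent cells, a {\sl sender} and a {\sl receiver}, which is meant to copy the value of the first to the second.

For each occurrence of a premise $X(i\pm1,j)$, introduce a link from cell $(i\pm1,j)$ to cell $(i,j)$. Add the rule that $X$ implies the sender, and replace the premise by the receiver. For each occurrence of a conclusion $X(i,j+1)$, introduce a link from $(i,j)$ to $(i,j+1)$. Replace the conclusion by the sender, and add the rule that the receiver implies $X$.

The link for (R5) is the {\sl dent link}. It is present between every two horizontally adjacent cells; the sandpile itself will supply the condition $D_{i-1}=1$. The other horizontal links are {\sl plain}.

Split each rule with three premises in two, using a new intermediate variable. Lastly, give each cell a variable called the {\sl alarm}, with the rule that $S$ implies the alarm. Every cell now has the same finite list of variables, links, and rules of the forms $X\Rightarrow Z$ and $X\wedge Y\Rightarrow Z$. This list does not depend on $k$ or on the input.

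\section{Building the sandpile}\label{build}

Write $G=\Z^2\times H$, where $H$ is $\Z^{d-2}$ or a path. The {\sl fibre} $(x,y)$ is the connected set $\{(x,y)\}\times H$. The circuit will lie in three consecutive {\sl layers} $h=0,1,2$. When $H=\Z^{d-2}$, these labels mean multiples of the first basis vector.

\subsection{Nets and gates}

Each variable will be a connected set of vertices, called a {\sl net}. A {\sl gate} is a vertex with three neighbours in nets. It will fire when any two of them do.

For a rule $X\Rightarrow Z$, use a gate with two neighbours in $X$ and one in $Z$. For a rule $X\wedge Y\Rightarrow Z$, use a gate whose neighbours lie in three new nets $X',Y',Z'$, together with the gates for $X\Rightarrow X'$, $Y\Rightarrow Y'$ and $Z'\Rightarrow Z$.

\subsection{The layout}

Let $N$ be a large multiple of $4$. Cell $(i,j)$ occupies the fibres with $iN\le x<(i+1)N$ and $jN\le y<(j+1)N$. All cells are alike, so we give coordinates modulo $N$. The {\sl body} of a cell is the square $12\le x,y\le N-12$. A {\sl grid line} is a line on which $x$ or $y$ is a constant multiple of $4$.

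Draw the nets and gates on the grid lines of the body, as follows. Each net is a connected union of segments between grid points, at least one of them horizontal. A gate is a grid point at which two horizontal segments and one vertical segment end, these belonging to its nets. Apart from the gates, different nets meet only where a horizontal segment crosses a vertical one. The two nets of each link are led to opposite sides of the body along one grid line, a different line for each link. The alarm is led to the right side along a further grid line $y=y_a$. Since crossings are allowed, such a drawing exists for large $N$: give each net and each gate a horizontal line of its own, and each connection a vertical line of its own. We can find one by search.

Put the horizontal segments in layer $0$ and the vertical segments in layer $2$. Add the vertex in layer $1$ wherever a horizontal and a vertical segment are joined, including at gates, but not at crossings. The gate itself is the vertex in layer $0$.

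Complete each link by a straight wire between the two bodies, in layer $0$ if it is horizontal and in layer $2$ if it is vertical. Extend the alarm straight to $(N-2,y_a,0)$. The next vertex, $(N-1,y_a,0)$, is the {\sl detonator}; it is not part of any net.

Let $y=y_d$ be the line of the dent link. Add the two vertices $(N-3,y_d+1,0)$ and $(N-2,y_d+1,0)$ to its sender. We call $(N-2,y_d,0)$ the {\sl neck}, the fibre $(N-1,y_d)$ the {\sl dent}, and $(N-1,y_d,0)$ the {\sl dent vertex}.

If $H=\Z^{d-2}$, repeat the whole arrangement with period $6$ in each direction of $H$, so that it is periodic. No vertex is adjacent to two of these copies. Statements about layers apply to each copy, and chips will be added only to the original one.

Let $\Gamma$ be the set of all vertices in nets and gates. Every gate has exactly three neighbours in $\Gamma$, and every vertex of $\Gamma$ has a neighbour outside $\Gamma$.

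\subsection{Columns}

{\sl Column} $i$ consists of the fibres with $iN\le x<(i+1)N$, with one change: each dent is moved into the column on its right. We divide each horizontal link between its two nets according to the columns, so the neck is in the sender and the dent vertex is in the receiver. Vertical links are divided according to the cells. Two different nets are adjacent only at such a division.

For a vertex $v$, let $\lambda(v)$ and $\mu(v)$ count its neighbours in the previous column and in the next column, and let $\kappa(v)$ count its neighbours in $\Gamma$. Then $\lambda=3$ on dents, $\lambda=1$ on the fibres $(0,y)$ with $y\ne y_d$, and $\lambda=0$ elsewhere.

\subsection{The number of chips}

Define the {\sl room} at a vertex by
\[c(v)=\begin{cases}
1&\text{at gates},\\
3&\text{at dent vertices},\\
0&\text{at other vertices of $\Gamma$, and at detonators},\\
\lambda(v)+\kappa(v)&\text{everywhere else.}
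\end{cases}\]
Our periodic configuration is $s=\deg-1-c$. It is stable because $c\ge0$. It is nonnegative because all degrees are at least $5$, and $c\le4$ by Lemma~\ref{fibres} below. Figure~\ref{dentfig} shows the room near a dent.

\begin{figure}[h]
\[\begin{array}{r|ccccccccc}
y_d+2&0&0&0&1&1&0&1&0&0\\
y_d+1&1&1&2&\mathbf0&\mathbf0&2&2&1&1\\
y_d&\mathbf0&\mathbf0&\mathbf0&\mathbf0&\underline{\mathbf0}&\mathbf3&\mathbf0&\mathbf0&\mathbf0\\
y_d-1&1&1&1&1&1&1&2&1&1\\
y_d-2&0&0&0&0&0&0&1&0&0
\end{array}\]
\caption{The room in layer $0$ for $N-6\le x\le N+2$. Vertices of $\Gamma$ are bold and the neck is underlined. The right-hand column of $G$ contains the last three entries of each row, together with the dent vertex $\mathbf3$.}\label{dentfig}
\end{figure}

Say that a fibre has {\sl weight at most $p$} if $c\le p$ at all its vertices and $c\le p-1$ at one of them. Call it {\sl light} if it has weight at most $1$.

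\begin{lemma}\label{fibres}
Dents have weight at most $4$, and all other fibres have weight at most~$2$. The following fibres are light:
\[(N-8,y)\text{ for all }y;\qquad (x,0)\text{ for }x\ne0;\qquad (0,y_d);\qquad (x,y_a)\text{ for }N-8\le x\le N-1.\]
\end{lemma}

\begin{proof}
Let $v\notin\Gamma$. It has at most one neighbour in $\Gamma$ in its own layer, unless it is $(N-4,y_d+1,0)$ or $(N-1,y_d+1,0)$. These have two, and their fibres miss $\Gamma$. Also, $v$ has at most one neighbour in $\Gamma$ in its own fibre, unless it is the middle vertex of a crossing. That vertex has two, and has none in its layer. So $\kappa(v)\le2$.

Consider a fibre on which $\lambda=0$. We have just seen that $c\le2$ on it. If it meets $\Gamma$, then $c\le1$ at the meeting point; otherwise $c\le1$ at its vertex in layer $1$. So it has weight at most $2$.

The dents, the fibres $(0,y)$, and the fibres listed as light are all at distance at least $4$ from the bodies, and none contains either of the two exceptional vertices. Near each of them, $\Gamma$ lies in a single layer, $0$ or $2$. So on these fibres $\kappa\le1$ off $\Gamma$, and $\kappa=0$ at the vertex in the opposite layer. Such a fibre therefore has weight at most $\lambda+1$, which gives the remaining claims.
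\end{proof}

\subsection{The added chips}

In each net $P_q$, mark a vertex in layer $0$, at the same place in every cell. Add one chip at the marked vertex of each seed, and let $f$ be the resulting addition of $m+1$ chips. The marked vertex of $P_{w_0}(0,0)$ will play the role of the origin; a translation in $\Z^2$ puts it there. From now on, $u$ is the odometer of $s+f$.

All our lower bounds come from one observation.

\begin{lemma}\label{onemore}
Suppose $u$ is finite, and $g$ is an integer-valued function with $u\ge g$ at $v$ and its neighbours. If
\[f(v)+\#\{w\sim v:u(w)>g(w)\}>c(v)-\Delta g(v),\]
then $u(v)>g(v)$.
\end{lemma}

\begin{proof}
If $u(v)=g(v)$, then $\Delta u(v)\ge\Delta g(v)+\#\{w\sim v:u(w)>g(w)\}$. It follows that $s(v)+f(v)+\Delta u(v)>\deg(v)-1$, contrary to Lemma~\ref{least}.
\end{proof}

\section{An alarm raises everything to its left}\label{alarm}

\begin{lemma}\label{flood}
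Suppose $u$ is finite and $u\ge\ell$ on all columns $i\le t+1$. If $u>\ell$ at the last vertex of some alarm in column $t$, then $u>\ell$ on all columns $i\le t$.
\end{lemma}

\begin{proof}
Call a vertex {\sl burnt} if $u>\ell$ there, and call a set burnt if all its vertices are. By Lemma~\ref{onemore} with $g\equiv\ell$, a vertex $v$ in a column $i\le t$ burns if it has more than $c(v)$ burnt neighbours. It follows that in these columns,
\[\text{a fibre of weight at most $p$ burns if $p$ adjacent fibres are burnt.}\]
Indeed, a vertex with $c\le p-1$ burns first. The rest of the fibre follows by connectedness, since each further vertex has $p+1$ burnt neighbours when its turn comes.

The detonator next to the given alarm has no room, so it burns. The room is zero throughout its fibre, so that fibre burns too. The fire passes along the light fibres of its row to the line $x=tN+N-8$, and then along the whole of this line, which is also light.

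Now suppose that the line $x=iN+N-8$ is burnt, for some $i\le t$. We work outward from it, in both directions, one line at a time, through $iN\le x\le iN+N-1$. Each of these lines has a light fibre in every period, at $y\equiv y_d$ if $x=iN$ and at $y\equiv0$ otherwise. These fibres burn from the preceding line. The other fibres of the new line then burn in order of their distance from the light ones, since each has weight at most $2$, a burnt neighbour in the preceding line, and a burnt neighbour in its own line. On the line $x=iN+N-1$ we skip the dents. There is one dent per period, so every other fibre of that line can be reached from $y\equiv0$ without passing a dent. Hence column $i$ burns, except perhaps for its own dents.

The fibres $(x,0)$ with $iN-8\le x\le iN-1$ are light, so they burn one after another, starting from the fibre $(iN,0)$. Then the line $x=(i-1)N+N-8$ burns. By induction, all columns $i\le t$ burn, except perhaps for their dents. Each of those dents now has four burnt neighbouring fibres, so it burns as well.
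\end{proof}

\section{The circuit works on a staircase}\label{onstairs}

\subsection{The room that is left}

Fix $k\ge0$, and let $\sigma_k$ be the staircase \eqref{stair}. It drops by $D_i$ between columns $i$ and $i+1$. After toppling each vertex $v$ a total of $\sigma_k(v)$ times, the room at a vertex of column $i$ is
\[c_k=c-\Delta\sigma_k=c-D_{i-1}\lambda+D_i\mu.\]
On $\Gamma$ we have $c_k=c$, except at the following vertices of the links between columns $i$ and $i+1$.
\[\begin{array}{l|c}
\text{vertex}&c_k\\\hline
\text{last vertex of the left half of a plain link}&D_i\\
\text{first vertex of the right half of a plain link}&-D_i\\
\text{neck}&D_i\\
\text{dent vertex}&3-3D_i
\end{array}\]
Off $\Gamma$ we have
\begin{equation}\label{offgamma}
c_k=D_i\text{ at the detonators of column $i$},\qquad c_k\ge\kappa\text{ elsewhere}.
\end{equation}

So a step changes three things. The dent link starts to conduct, the detonator is disarmed, and the right half of every plain link fires spontaneously. The last effect is unwanted, but Lemma~\ref{logic}(ii) will show that it does no harm.

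\subsection{Everything that should fire does}

\begin{lemma}\label{fires}
Suppose $u$ is finite and $u\ge\sigma_k$. Then, in the original copy of the circuit, $u>\sigma_k$ on the net of every variable in $\A_k$, and on the alarm of every cell $(i,j)$ with $S(i,j)\in\A_k$.
\end{lemma}

\begin{proof}
Call a vertex {\sl lit} if $u>\sigma_k$ there. By Lemma~\ref{onemore}, a vertex $v$ is lit if $f(v)$ plus the number of its lit neighbours exceeds $c_k(v)$. So the marked vertices of the seeds are lit. A net on which $c_k=0$ is entirely lit as soon as one of its vertices or neighbours is, and a gate with two lit neighbours is lit. Thus lit nets obey the rules inside each cell, and a lit sender lights its receiver along every vertical link and every plain link that does not cross a step.

Consider a dent link that crosses a step, in a cell where $S$ is lit. The sender without its neck is connected and has $c_k=0$, so it is lit. The neck has $c_k=1$ and two neighbours in this set, so it is lit too. The receiver, including the dent vertex, has $c_k=0$, and is therefore lit. So (R5) is obeyed.

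By Lemma~\ref{logic}(i), $\A_k$ can be derived without using a plain link across a step.
\end{proof}

\subsection{Nothing more needs to fire}

\begin{lemma}\label{rests}
If $\rho$ is finite, then $u\le\sigma_\rho+1$.
\end{lemma}

\begin{proof}
Take $k=\rho$. We will switch on a set of nets and gates, let $A\subseteq\Gamma$ be their union, and apply least action to $\sigma_k+\mathbf1_A$.

In the original copy of the circuit, switch on the variables in $\A_k$. In the other copies, if there are any, start from the empty set. Treat the auxiliary nets of each copy as follows.
\begin{itemize}
\item An alarm, or the sender of a horizontal link, is on if the variable feeding it is on.
\item A receiver is on if its sender is on, except that the receiver of a dent link stays off where there is no step.
\item In addition, the right half of every plain link that crosses a step is on.
\item An intermediate variable, or the sender of a vertical link, is on if all its premises are on. For a rule $X\wedge Y\Rightarrow Z$, the nets $X'$ and $Y'$ copy $X$ and $Y$, and $Z'$ is on if both are.
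\end{itemize}
All other nets are off. The additional right halves lie in columns $i\ge1$. Each is either a sender, which is not a premise of any rule, or a receiver standing for $P_a(i-1,j)$ in (R2). So by Lemma~\ref{logic}(ii), every rule inside a cell is satisfied. Consequently each gate has zero, one or three neighbours in nets that are on. Switch it on in the last case.

We claim that $s+f+\Delta(\sigma_k+\mathbf1_A)\le\deg-1$, which is the same as
\begin{equation}\label{goal}
\Delta\mathbf1_A(v)\le c_k(v)-f(v)\qquad\text{for all }v.
\end{equation}

\smallskip
{\it The vertex is in $A$.} It has a neighbour outside $\Gamma$, so the left side is at most $-1$. The right side is at least $-1$, since $c_k\ge-1$ everywhere and $c_k=0$ where $f=1$.

\smallskip
In the remaining cases $v\notin A$. Then $f(v)=0$, and the left side of \eqref{goal} is the number of neighbours of $v$ in $A$.

\smallskip
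{\it The vertex is a gate.} It has at most one neighbour in $A$, and $c_k(v)=1$.

\smallskip
{\it The vertex is in a net.} Then $c_k(v)\ge0$, because all the vertices with $c_k=-1$ are in $A$. The gates next to this net are off, so a neighbour of $v$ in $A$ must belong to the other half of a link. The two halves of a link can disagree in only two ways. In a plain link across a step, the left half may be off and the right half on; then $v$ is the last vertex of the left half, and $c_k(v)=1$. In a dent link with no step, the sender may be on and the receiver off; then $v$ is the dent vertex, and $c_k(v)=3$. In both cases $v$ has just one neighbour in $A$.

\smallskip
{\it The vertex is outside $\Gamma$.} By \eqref{offgamma} we need only check the detonators. A detonator has one neighbour in $\Gamma$, the end of an alarm. By \eqref{whereS}, an alarm is on only in a column $i$ with $0\le i<\rho=k$, and there $c_k(v)=D_i=1$.

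\smallskip
This proves \eqref{goal}, and Lemma~\ref{least} gives $u\le\sigma_\rho+\mathbf1_A$.
\end{proof}

\section{Local halting is $\Pi^0_2$-complete}\label{finish}

\subsection{The origin counts the signals}

\begin{lemma}\label{exact}
In the configuration $s+f$, the origin topples exactly $1+\rho$ times.
\end{lemma}

\begin{proof}
Suppose first that $u$ is finite. We show by induction that $u\ge\sigma_k$ for every integer $k$ with $0\le k\le\rho$. This is clear for $\sigma_0=0$.

Assume $u\ge\sigma_k$ and $k<\rho$. By \eqref{whereS} and Lemma~\ref{fires}, each column $t$ with $0\le t\le k$ contains an alarm on which $u>k-t$. We use these alarms from the foot of the staircase upward, proving for $t=k,k-1,\dots,0$ that
\begin{equation}\label{climb}
u\ge k-t+1\quad\text{on all columns }i\le t.
\end{equation}
At stage $t$ we know that $u\ge k-t$ on all columns $i\le t+1$. This is trivial when $t=k$, and is the previous stage otherwise. So Lemma~\ref{flood}, with $\ell=k-t$, gives \eqref{climb}. Together, these inequalities say that $u\ge\sigma_{k+1}$, which completes the induction.

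The origin lies on a seed in column $0$. Lemma~\ref{fires} therefore gives $u(0)\ge k+1$ for every integer $k$ with $0\le k\le\rho$.

If $\rho=\infty$, this contradicts finiteness, so $u(0)=\infty$ by Lemma~\ref{least}. If $\rho<\infty$, then Lemma~\ref{rests} shows that $u$ is finite and that $u(0)\le\rho+1$. Hence $u(0)=\rho+1$.
\end{proof}

\subsection{From Turing machines to sandpiles}

\begin{proof}[Proof of Theorem~\ref{count}]
Take a Turing machine whose tape consists of the squares $i\le0$, which never halts, and which enumerates $W_e$ without repetitions. Each time it finds a new element, let it mark its place, walk to square $0$, spend exactly one step there in a special state, and go back to work.

This machine is a cellular automaton of the kind in section~\ref{rules}. The state of a square records its letter, the state of the head if the head is present, and whether the square is $0$. The signal states are the edge states that carry the head in its special state. Thus $\rho=|W_e|$.

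For (i), build $e$ into the machine and start it on a blank tape. Let $*$ be a new edge state that behaves like the initial state of square $0$, and take the one-letter input $w_0=*$. Then $f$ is a single chip at the origin.

For (ii), use one machine that reads $e$ from its tape, and let $*$ be a new inner state that behaves like a blank. The input consists of a fixed initial edge state $w_0$, the digits of $e$, and $*$. Now $s$ and the position of the origin do not depend on $e$.

In both cases the construction is effective, and Lemma~\ref{exact} gives $u(0)=1+|W_e|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
We have $u(0)=\infty$ if and only if for every $k$ there is a finite legal sequence that topples the origin $k$ times. This is a $\Pi^0_2$ condition. The set $\{e:W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete \cite[Chapter~IV]{soare}, and each part of Theorem~\ref{count} is a many-one reduction of this set to local halting.
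\end{proof}

\begin{proof}[Proof of Corollary~\ref{weaker}]
On $\Z^2$, the inputs with $u(0)>0$ and the inputs with $\sum_vu(v)<\infty$ can be enumerated by direct simulation. The inputs with $u(0)<\infty$ can be enumerated by Lupercio's theorem \cite[Corollary~1.2]{lupercio}. So all three planar problems are computable from the halting problem, and a $\Pi^0_2$-complete set is not.
\end{proof}

\emph{Open problems.} Lupercio's theorem shows that Theorem~\ref{complete} is false for $d=2$, so the restriction on the dimension is sharp. Among slabs, that leaves only $\Z^2\times\{0,1\}$. Is local halting $\Pi^0_2$-complete there? Our construction needs a third layer to keep crossing wires apart.

The main remaining question is whether local and global halting are decidable on $\Z^2$, as Cairns conjectures. For local halting, what is missing is a finite certificate that the odometer is infinite. Theorem~\ref{complete} shows that no such certificate exists on a slab of thickness three, so any proof will have to use more than the fact that there are only two directions of periodicity.

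\end{document}
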